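\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust 1-bit compressed sensing at the optimal rate: a localized convex programming approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how accurately all signals in a set $K$ can be recovered from $m$ one-bit Gaussian measurements when an adversary flips a fraction $\tau$ of the bits. Our solver repeats the program of Plan and Vershynin $O(\log m)$ times, using ever smaller subsets of the same measurements. For an arbitrary $K$ of mean width $w(K)$, it has uniform error $\delta+C\tau$ once $m\ge C\delta^{-3}w(K)^2$. More precisely, its error is $O(\delta_m(K)+\tau)$ for an explicit geometric quantity $\delta_m(K)$. We prove a matching lower bound, valid for all decoders, whenever $K$ is given by a nondegenerate norm constraint. For $s$-sparse vectors in $\R^n$ we show that the optimal error is of order $\frac sm\log(emn/s^2)+\tau$, and we attain it in polynomial time. Previously, the rates for sparse and approximately sparse vectors were known up to logarithmic factors. We also sharpen the guarantee for a fixed signal in a generalized linear model with an unknown link function.
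\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recovery from one-bit measurements}
Let $K$ be a compact subset of the unit Euclidean ball $B_2^n$, $n\ge2$. In {\em 1-bit compressed sensing} \cite{BB}, one wishes to estimate a signal $x\in K\cap S^{n-1}$ from the bits
$$
\sign\ip{a_i}{x},\qquad i=1,\ldots,m .
$$
Throughout the paper $a_1,\ldots,a_m$ are independent standard Gaussian vectors in $\R^n$, and $A$ is the matrix with these rows. Given a noisy version $y\in\{-1,1\}^m$ of $\sign(Ax)$, Plan and Vershynin \cite{PV} proposed to solve
\begin{equation}\label{eq:program}
\max\ \ip{b}{x'}\quad\text{subject to}\quad x'\in K
\end{equation}
with $b=\sum_i y_ia_i$. They bounded the error in terms of the mean width
$$
w(K)=\ell(K-K),\qquad\text{where}\quad \ell(Z):=\E\sup_{z\in Z}\ip gz,\quad g\sim N(0,I_n).
$$

\subsection{Two models of noise}\label{sec:noise}
In the {\em adversarial model}, $y$ is any vector whose Hamming distance from the true bits satisfies
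\begin{equation}\label{eq:adversary}
d_H(y,\sign(Ax))\le\tau m .
\end{equation}
Theorem 1.3 of \cite{PV} says that if $m\ge C\delta^{-6}w(K)^2$, then with probability at least $1-8e^{-c\delta^2m}$ the solution $u_0$ of their program satisfies
\begin{equation}\label{eq:PV}
\|u_0-x\|^2\le\delta\sqrt{\log(e/\delta)}+C\tau\sqrt{\log(e/\tau)}
\end{equation}
for all such $x$ and $y$. The optimal dependence on the accuracy was left open there. Later work, reviewed in Section~\ref{sec:cs}, found the correct powers for sparse and approximately sparse signals, up to logarithmic factors. Our aim is to find the exact order of the optimal error for general signal sets, and to attain it efficiently.

In the {\em random model}, $x$ is fixed, and the $y_i\in\{-1,1\}$ are independent given $A$, with $\E[y_i\mid A]=\theta(\ip{a_i}{x})$ for an unknown function $\theta$. We use two parameters:
\begin{equation}\label{eq:lambda}
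\lambda:=\E y_i\ip{a_i}{x}>0,\qquad \sigma:=\P\{y_i\ne\sign\ip{a_i}{x}\}.
\end{equation}
By \cite[Theorem 1.1]{PV}, about $\lambda^{-2}\delta^{-4}w(K)^2$ measurements suffice for $\|u_0-x\|\le\delta$.

\subsection{The size of the signal set}
The optimal error depends on more than $w(K)$. For $r>0$ put
$$
K_r:=\{t(x-x'):\ x,x'\in K,\ 0\le t\le1\}\cap rB_2^n,\qquad
d(K,r):=\max\Big(1,\frac{\ell(K_r)^2}{r^2}\Big).
$$
The number $\ell(K_r)$ is a local mean width as in \cite{PVY}, and $d(K,r)$ is the dimension of $K$ seen at scale $r$. Let $N(K,r)$ be the smallest size of an $r$-net of $K$ contained in $K$. The {\em critical radius} of $K$ is
\begin{equation}\label{eq:critical}
\delta_m(K):=\inf\big\{\delta>0:\ \max\big(d(K,\delta),\log N(K,\delta)\big)\le\delta m\big\}.
\end{equation}
Conditions of this form, with $\delta$ reduced by a logarithmic factor on the left side, appear as sufficient conditions in the work of Oymak and Recht \cite{OR} and Dirksen and Mendelson \cite{DM}.

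\subsection{Main results}
Write $\bar u=u/\|u\|$; if $u=0$, let $\bar u$ be some fixed unit vector. Given an estimate $u$ and a guess $r$ for its error, define
\begin{equation}\label{eq:b}
b(u,r):=\bar u+\frac{\sqrt{\pi/2}}{m}\sum_{i:\ |\ip{a_i}{u}|\le\Lambda r}\big(y_i-\sign\ip{a_i}{\bar u}\big)a_i .
\end{equation}
Here $\Lambda$ is an absolute constant, chosen in Section~\ref{sec:step}. The solver is as follows.
\begin{enumerate}[1.]
\item Let $u_0$ solve \eqref{eq:program} with $b=\sum_iy_ia_i$. Put $r_k=2^{-k-5}$ and $N=\lceil\log_2m\rceil$.
\item For $k=0,\ldots,N-1$, let $u'$ solve \eqref{eq:program} with $b=b(u_k,r_k)$. Set $u_{k+1}=u'$ if $\|u'-u_k\|\le2r_k$, and $u_{k+1}=u_k$ otherwise.
\item Return $\hat x=u_N$.
\end{enumerate}
It needs neither the noise level nor the target accuracy. It is efficient whenever \eqref{eq:program} is. This includes the usual convex constraints, and also sparse vectors and low-rank matrices, for which \eqref{eq:program} is solved by thresholding. The update \eqref{eq:b} combines the step of binary iterative hard thresholding \cite{JLBB} with the margin-based localization of learning theory \cite{BBZ,ABL}.

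\begin{theorem}[Uniform recovery under adversarial noise]\label{thm:upper}
Let $K\subset B_2^n$ be compact and let $\delta>\delta_m(K)$. With probability at least $1-Ce^{-\delta m}$, the following holds. For all $\tau\in[0,1]$, all $x\in K\cap S^{n-1}$ and all $y$ satisfying \eqref{eq:adversary},
$$
\|\hat x-x\|\le C(\delta+\tau).
$$
\end{theorem}

Since $\delta_m(K)\le C(w(K)^2/m)^{1/3}+1/m$ by Proposition~\ref{prop:radius} below, we obtain the following.

\begin{corollary}[Bound via the mean width]\label{cor:width}
If $m\ge C\delta^{-3}w(K)^2$, then with probability at least $1-Ce^{-c\delta m}$ one has $\|\hat x-x\|\le\delta+C\tau$ for all $\tau,x,y$ as above.
\end{corollary}

Note that the error here is not squared. To reach error $\delta$, the bound \eqref{eq:PV} needs more than $\delta^{-12}w(K)^2$ measurements, and its noise term exceeds $\sqrt\tau$.

Theorem~\ref{thm:upper} is sharp for each individual set in a large class. The best uniform error that any decoder can achieve with the matrix $A$ is
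$$
\err(K,A,\tau):=\inf_{\Phi:\{-1,1\}^m\to\R^n}\ \sup_{x,y}\|\Phi(y)-x\|,
$$
where the supremum is over $x\in K\cap S^{n-1}$ and $y$ satisfying \eqref{eq:adversary}.

\begin{theorem}[Optimality for every norm constraint]\label{thm:lower}
Let $K=U\cap B_2^n$, where $U$ is a closed, convex, origin-symmetric set that contains two orthogonal vectors of length $2$. For every $m$, with probability at least $0.99$,
$$
\err(K,A,\tau)\ge c\min\big(\delta_m(K)+\tau,\,1\big)\qquad\text{for all }\tau\in[0,1].
$$
\end{theorem}

Some assumption on the size of $U$ is needed, since otherwise $K\cap S^{n-1}$ could consist of two points.

\begin{remark}[Cells of random tessellations]
For $\tau=0$, the two theorems say that the largest cell cut out of $U\cap S^{n-1}$ by $m$ random hyperplanes has diameter of order $\min(\delta_m(K),1)$. For the whole sphere and $m\ge n$, this is $\frac nm\log(em/n)$.
\end{remark}

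For random noise we take $2m$ measurements. We compute $\hat x$ from the first $m$. We then let $\tilde x$ solve \eqref{eq:program} with the untruncated vector $b=b(\hat x,\infty)$ formed from the other $m$.

\begin{theorem}[Fixed signal, unknown link]\label{thm:fixed}
Let $K\subset B_2^n$ be compact, fix $x\in K\cap S^{n-1}$, and assume the random model of Section~\ref{sec:noise}. Let $\delta\in(0,1]$ and $\beta\ge0$ satisfy
\begin{equation}\label{eq:fixed}
m\ge C\,\frac{\sigma+\delta}{\lambda^2\delta^2}\,\big(d(K,\delta)+\beta^2\big).
\end{equation}
Then $\|\tilde x-x\|\le\delta$ with probability at least $1-Ce^{-\beta^2}$.
\end{theorem}

As $d(K,\delta)\le1+w(K)^2/\delta^2$, this gains the factor $\sigma+\delta$ over \cite[Theorem 1.1]{PV}, with no further assumption on $\theta$.

\subsection{Organization}
Section~\ref{sec:radius} computes the critical radius in examples. Section~\ref{sec:applications} states the resulting rates and compares them with earlier work. In Section~\ref{sec:deducing} we derive Theorems~\ref{thm:upper} and~\ref{thm:fixed} from two concentration inequalities, which are proved in Section~\ref{sec:concentration}. The lower bounds are proved in Section~\ref{sec:lower}.

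\subsection{Notation}
The letters $C,c$ stand for positive absolute constants that may vary between occurrences; numbered constants stay fixed. We write $f\sim h$ if $cf\le h\le Cf$. The norm $\|\cdot\|$ is Euclidean, $t_+=\max(t,0)$ and $\sign0=1$. Scalar functions and inequalities act on vectors coordinatewise. Ties in \eqref{eq:program} are broken by any fixed measurable rule. We often use that $\|\bar u-\bar v\|\le2\|u-v\|/\|v\|$.

\section{Critical radius and sparsity}\label{sec:radius}

\subsection{Critical radius}
Recall Sudakov's inequality: $\log N(Z,r)\le C\ell(Z)^2/r^2$ for bounded $Z\subset\R^n$ \cite[Theorem 3.18]{LT}.

\begin{proposition}[Critical radius]\label{prop:radius}
Let $K\subset B_2^n$ be compact.
\begin{enumerate}[1.]
\item The function $d(K,r)$ is non-increasing in $r$. Hence the inequality in \eqref{eq:critical} holds for every $\delta>\delta_m(K)$.
\item We have $\ell(K_r)\le w(K)$, and $w(K)^2\le4d(K,r)$ for $r\le2$.
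\item We have $1/m\le\delta_m(K)\le C(w(K)^2/m)^{1/3}+1/m$.
\item For $x\in K$ we have $\log N(K\cap(x+rB_2^n),\eta)\le C_1(r/\eta)^2d(K,r)$. Consequently,
\begin{equation}\label{eq:chain}
\log N(K,r)\le\log N(K,2r)+4C_1d(K,r).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 holds because $K_r\subset(r/\rho)K_\rho$ for $r\ge\rho$. Part 2 follows from part 1 and $\ell(K_2)=w(K)$. Part 3 follows from part 2 and Sudakov's inequality. For part 4, apply Sudakov's inequality to $(K-x)\cap rB_2^n\subset K_r$. To get \eqref{eq:chain}, use this bound around each point of a $2r$-net.
\end{proof}

\subsection{Sparse signal sets}
As in \cite{PV}, the sets of sparse and approximately sparse signals are
$$
S_{n,s}=\{x\in B_2^n:\ \|x\|_0\le s\},\qquad K_{n,s}=\sqrt sB_1^n\cap B_2^n .
$$
For $1\le s\le n$, both have squared mean width of order $s\log(2n/s)$; see \cite[Lemma 2.3 and (3.1)]{PV} and \cite{GLMP}.

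\begin{lemma}[Critical radii of the sparse sets]\label{lem:examples}
\quad
\begin{enumerate}[1.]
\item If $K$ is the unit ball of a subspace of dimension $k\le m$, then $\delta_m(K)\sim\frac km\log\frac{em}k$.
\item If $s\le\min(m,n)$ is an integer, then $\delta_m(S_{n,s})\le C\frac sm\log\frac{emn}{s^2}$.
\item Let $1\le s\le n$ and $m_*=n^{3/2}/\sqrt s$. Then $\min(\delta_m(K_{n,s}),1)\sim\min(\psi,1)$, where
\begin{equation}\label{eq:psi}
\psi:=\Big(\frac sm\log\frac{em_*}{m}\Big)^{1/3}\ \text{ if }m\le m_*,\qquad
\psi:=\frac nm\log\frac{em}{m_*}\ \text{ if }m\ge m_* .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\le1$. In part 1 we have $d(K,\delta)\sim k$ and $\delta^{-k}\le N(K,\delta)\le(3/\delta)^k$. In part 2, the vectors of $K_\delta$ are $2s$-sparse, so $d(K,\delta)\le Cs\log(2n/s)$; also $N(K,\delta)\le\binom ns(3/\delta)^s$. Both claims now follow from \eqref{eq:critical}.

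In part 3, $K_\delta=\delta K_{n,k}$ with $k=\min(n,4s/\delta^2)$. Write $\delta=u\sqrt{s/n}$. Then $d(K,\delta)\sim nu^{-2}\log(eu)$ for $u\ge1$, and $d(K,\delta)\sim n$ for $u\le1$. Define $F(u)=u^{-2}\log(eu)$ for $u\ge1$ and $F(u)=\log(e/u)$ for $u\le1$. Summing \eqref{eq:chain} over dyadic scales and using $N(K,1)=1$ gives $\log N(K,\delta)\le CnF(u)$. Since $K\supset\sqrt{s/n}\,B_2^n$, we also have $\log N(K,\delta)\ge n\log(1/u)$. So the maximum in \eqref{eq:critical} is of order $nF(u)$, while $\delta m=num/m_*$. Solving $F(u)/u\sim m/m_*$ gives \eqref{eq:psi}.
\end{proof}

\section{Applications to sparse signal models}\label{sec:applications}

We say that {\em the optimal error on $K$ is of order $\phi+\tau$} if, with probability at least $0.9$, for all $\tau\in[0,1]$,
$$
c\min(\phi+\tau,1)\le\err(K,A,\tau)\le\sup_{x,y}\|\hat x-x\|\le C\min(\phi+\tau,1).
$$
In particular, this includes the statement that our solver attains the optimal error.

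\subsection{1-bit compressed sensing}\label{sec:cs}

\begin{corollary}[Sparse and approximately sparse signals]\label{cor:sparse}
\quad
\begin{enumerate}[1.]
\item For $4\le s\le n$, the optimal error on $K_{n,s}$ is of order $\psi+\tau$, with $\psi$ as in \eqref{eq:psi}. When $s\le m\le n$, this is
$$
\Big(\frac{s\log(en/s)}{m}\Big)^{1/3}+\tau .
$$
\item For integers $2\le s\le\min(m,n)$, the optimal error on $S_{n,s}$ is of order
$$
\frac sm\log\frac{emn}{s^2}+\tau .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:examples} and Theorem~\ref{thm:upper} with $\delta=C\delta_m(K)\ge C/m$. The lower bound in part 1 is Theorem~\ref{thm:lower} with $U=\sqrt sB_1^n$. The set $S_{n,s}$ is not convex, and its lower bound is proved in Section~\ref{sec:sparse lower}.
\end{proof}

We now compare these rates with what was known.

For {\em sparse signals}, Jacques et al.\ \cite{JLBB} showed that any sparse unit vector consistent with the noiseless measurements has error $O(\frac sm\log\frac{mn}s)$. No efficient way of finding such a vector was given. They also proved a lower bound of order $s/m$ for arbitrary matrices; see also \cite{ABK}. Following Friedlander et al.\ \cite{FJPY}, Matsumoto and Mazumdar \cite{MM1,MM2} analyzed normalized binary iterative hard thresholding. Its uniform error is at most of order
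$$
\frac sm\log\Big(\frac{emn}{s^2}\Big)\sqrt{\log\frac{em}s}+\tau\sqrt{\log\frac e\tau},
$$
and the same terms appear in the recent papers \cite{MMu,CMa}. Corollary~\ref{cor:sparse} removes both square roots. It also shows that, for Gaussian matrices, no decoder can remove the remaining logarithm.

For {\em approximately sparse signals}, the uniform rate $(s/m)^{1/3}$ is reached up to logarithms by Hamming distance minimization \cite{OR}, and efficiently by the projected gradient method of Chen and Yuan \cite{CY}, whose analysis covers general star-shaped sets. Chen, Mazumdar and Yuan \cite{CMY} recently proved a lower bound of order $(s/(m\sqrt{\log m}))^{1/3}$. They concluded that the optimal error is $(s/m)^{1/3}+\tau$ up to logarithmic factors. Their construction places a Euclidean ball inside the signal set, and it also covers $\ell_q$ balls and subgaussian matrices. For Gaussian matrices, Corollary~\ref{cor:sparse} closes the logarithmic gap for all $m$, and Theorem~\ref{thm:lower} applies to arbitrary norms. The lower bounds of \cite{DMS,DS} also involve $\delta^{-3}$ times a squared local width, but they concern the distortion of binary embeddings and do not bound the recovery error.

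An error {\em linear in $\tau$} is known for the problem of learning a fixed halfspace under adversarial label noise. It was obtained through localization by Awasthi, Balcan and Long \cite{ABL}, and for sparse halfspaces in \cite{ABHZ,Shen}. The localized perceptron algorithms of Yan and Zhang \cite{YZ} and Shen \cite{Shen} are close in spirit to \eqref{eq:b}. These localized algorithms draw fresh samples in each round, and their sample bounds carry additional logarithms. In Theorem~\ref{thm:upper}, one matrix serves all rounds and all signals, and both the signal and the flips may depend on it.

\subsection{Sparse logistic regression}

\begin{corollary}[Logistic regression with a strong signal]
Fix $x\in S_{n,s}\cap S^{n-1}$. Suppose that $\P\{y_i=1\mid a_i\}=1/(1+e^{-M\ip{a_i}{x}})$ for an unknown $M\ge1$. Put $D=s\log(2n/s)$ and $K=S_{n,s}$. With probability at least $1-Ce^{-D}$,
$$
\|\tilde x-x\|\le C\Big(\sqrt{\frac{D}{Mm}}+\frac Dm\Big).
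$$
\end{corollary}

\begin{proof}
For a standard normal $g$ we have $\lambda=\E g\tanh(Mg/2)\ge\E g\tanh(g/2)\ge c$ and $\sigma\le\E e^{-M|g|}\le1/M$. Also $d(K,\delta)\le CD$. Apply Theorem~\ref{thm:fixed} with $\beta^2=D$ and with $\delta$ equal to the asserted bound. If that bound exceeds $1$, use $\|\tilde x-x\|\le2$.
\end{proof}

The two regimes in this bound were identified by Hsu and Mazumdar \cite{HM} in the absence of sparsity. Matsumoto and Mazumdar \cite{MM3} obtained them, up to logarithmic factors, for sparse logistic and probit regression. Theorem~\ref{thm:fixed} has no extra logarithms, and it allows any set $K$ and any link with $\lambda>0$.

\subsection{Low-rank matrices}
Let $K$ consist of the $n_1\times n_2$ matrices of rank at most $r\le\min(n_1,n_2)$ and Frobenius norm at most $1$. Put $k=r\max(n_1,n_2)$ and assume $2\le k\le m$. The width estimate in \cite[Section 3.3]{PV} gives $d(K,\delta)\le Ck$, and then \eqref{eq:chain} gives $\log N(K,\delta)\le Ck\log(e/\delta)$ for $\delta\le 1$. On the other hand, $K$ contains the unit ball of a $k$-dimensional subspace, to which Theorem~\ref{thm:lower} applies. Hence the optimal error on $K$ is of order $\frac km\log(em/k)+\tau$.

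\section{Deducing Theorems~\ref{thm:upper} and~\ref{thm:fixed} from concentration inequalities}\label{sec:deducing}

We first record the deterministic reason why \eqref{eq:program} succeeds. It is a local form of the argument in \cite{PV}; compare \cite{PVY}.

\begin{lemma}[Linear maximization]\label{lem:max}
Let $x\in K\cap S^{n-1}$ and $\mu,\rho>0$. If $\sup_{z\in K_\rho}\ip{b-\mu x}{z}\le\mu\rho^2/2$, then every solution $u'$ of \eqref{eq:program} satisfies $\|u'-x\|\le\rho$.
\end{lemma}

\begin{proof}
Let $z=u'-x$. Since $\ip bz\ge0$ and $\|u'\|\le1$, we have
$\ip{b-\mu x}{z}\ge\mu(1-\ip x{u'})\ge\mu\|z\|^2/2$.
If $\|z\|>\rho$, then $\rho z/\|z\|\in K_\rho$ violates the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
The main estimate says that $b(u,r)$ approximates $x$ well enough to halve the error. It plays the role of the approximate invertibility conditions in \cite{FJPY,MM1,CY}.

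\begin{proposition}[Uniform concentration in a band]\label{prop:step}
There are absolute constants $\e\in(0,1)$ and $\Lambda>1$ with the following property. Let $0<r\le1/32$ and $\eta=\e r$, and let $T\subset K$ satisfy
$$
\max\big(d(K,\eta),\log N(T,\eta)\big)\le\eta m .
$$
With probability at least $1-Ce^{-\eta m}$, we have
\begin{equation}\label{eq:step}
\sup_{z\in K_r}\ip{b(u,r)-x}{z}\le r^2/8
\end{equation}
for all $x\in T\cap S^{n-1}$, all $u\in T$ with $\|u-x\|\le r$, and all $y$ with $d_H(y,\sign(Ax))\le\eta m$.
\end{proposition}

The proof is in Section~\ref{sec:step}. To start the iteration we use \eqref{eq:PV} at a constant accuracy. It gives a constant $c_0>0$ such that, if $w(K)^2\le c_0m$, then with probability at least $1-8e^{-c_0m}$,
\begin{equation}\label{eq:start}
\|u_0-x\|\le r_0\quad\text{whenever }x\in K\cap S^{n-1}\text{ and }d_H(y,\sign(Ax))\le c_0m .
\end{equation}

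\begin{lemma}[Iteration]\label{lem:iteration}
Let $x\in K\cap S^{n-1}$, $t\ge1/m$ and $\|u_0-x\|\le r_0$. Suppose that \eqref{eq:step} holds for $(u,r)=(u_k,r_k)$ whenever $r_k\ge t$ and $\|u_k-x\|\le r_k$. Then $\|\hat x-x\|\le5t$.
\end{lemma}

\begin{proof}
Let $j$ be the first index with $r_j<t$. Then $j\le N$, since $r_N<1/m$. Suppose that $k<j$ and $\|u_k-x\|\le r_k$. Lemma~\ref{lem:max} with $\mu=1$ and $\rho=r_k/2$ gives $\|u'-x\|\le r_{k+1}$. In particular $\|u'-u_k\|\le2r_k$, so $u_{k+1}=u'$. By induction, $\|u_j-x\|\le r_j$. The later steps have total length at most $\sum_{k\ge j}2r_k=4r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The error never exceeds $2$, so we may assume $\delta\le c_0/4$ and consider only $\tau\le c_0$. By Proposition~\ref{prop:radius}, $w(K)^2\le4\delta m\le c_0m$, so \eqref{eq:start} applies. Proposition~\ref{prop:step} applies with $T=K$ and $r=r_k$ for every $k$ such that $\e r_k\ge\delta$. Since $\delta m\ge1$, the total probability of failure is at most
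$$
8e^{-c_0m}+C\sum_{j\ge0}e^{-2^j\delta m}\le Ce^{-\delta m}.
$$
These events do not depend on $x,y,\tau$. When they hold, Lemma~\ref{lem:iteration} applies with $t=\max(\delta,\tau)/\e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
For unit vectors $p,q$ define
$$
\Delta(p,q):=\frac{\sqrt{\pi/2}}m\sum_{i=1}^m\big(\sign\ip{a_i}p-\sign\ip{a_i}q\big)a_i-(p-q).
$$
This vector has mean zero, since $\E\sign(\ip{a_i}p)a_i=\sqrt{2/\pi}\,p$. Bounds of the following kind appear in \cite{MM1,CY}. We prove the version we need in Section~\ref{sec:pair}.

\begin{proposition}[Concentration for a fixed pair]\label{prop:pair}
Let $p,q\in S^{n-1}$ satisfy $\|p-q\|\le\alpha$, and let $1\le D\le\alpha m$. Let $Z\subset\rho B_2^n$ satisfy $\ell(Z)\le\rho\sqrt D$. With probability at least $1-Ce^{-D}$,
$$
\sup_{z\in Z}\ip{\Delta(p,q)}z\le C\rho\sqrt{\alpha D/m}.
$$
\end{proposition}

We also use Chernoff's bound in the following form. If $X$ is a sum of independent variables with values in $[0,1]$, then $\E e^X\le e^{2\E X}$, and so
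\begin{equation}\label{eq:chernoff}
\P\{X\ge2\E X+t\}\le e^{-t}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $D=d(K,\delta)+\beta^2$ and $\nu=\sigma+\delta$. Since $\lambda\le1$, assumption \eqref{eq:fixed} gives $1\le D\le\delta m$. It also makes $D/m$ smaller than any prescribed constant multiple of $\lambda^2$.

We claim that $\|\hat x-x\|\le C\nu$ with probability at least $1-Ce^{-\delta m}$. To prove this we may assume $\nu\le c_0/4$. By \eqref{eq:chernoff}, at most $2\nu m$ of the first $m$ bits differ from $\sign\ip{a_i}x$, except with probability $e^{-\delta m}$. Also $w(K)^2\le4D\le c_0m$, so \eqref{eq:start} applies. Let $t=C\nu$ with $C$ large. For $r=r_k\ge t$, put $T=K\cap(x+rB_2^n)$. Then $\e r\ge2\nu$, and Proposition~\ref{prop:radius} gives
$$
d(K,\e r)\le\delta m\le\e rm,\qquad\log N(T,\e r)\le C_1\e^{-2}\delta m\le\e rm .
$$
Proposition~\ref{prop:step}, a union bound over $k$, and Lemma~\ref{lem:iteration} prove the claim.

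Now condition on the first $m$ measurements. Let $q$ be the normalization of $\hat x$, so that $\|q-x\|\le C\nu$. Index the other measurements by $1,\ldots,m$, and put $\xi_i=y_i-\sign\ip{a_i}x$. Then
$$
b=b(\hat x,\infty)=x+\Delta(x,q)+\frac{\sqrt{\pi/2}}m\sum_{i=1}^m\xi_ia_i .
$$
The number $\mu:=\ip bx$ is an average of independent variables with mean $\sqrt{\pi/2}\,\lambda$ and bounded subgaussian norm. Hence $\mu\ge\sqrt{\pi/2}\,\lambda-C\sqrt{D/m}\ge\lambda$ with probability at least $1-e^{-D}$.

Let $P$ be the orthogonal projection onto $x^\perp$, so that $b-\mu x=Pb$. The vectors $Pa_i$ are independent of $\xi=(\xi_i)$. So, given $\xi$, the sum $\sum_i\xi_iPa_i$ is distributed as $\|\xi\|Pg$. By \eqref{eq:chernoff}, $\|\xi\|^2\le8\nu m$ with probability at least $1-e^{-D}$. Further, $\ell(PK_\delta)\le\ell(K_\delta)\le\delta\sqrt D$ by Jensen's inequality. We apply Gaussian concentration to this sum, and Proposition~\ref{prop:pair} with $Z=PK_\delta$ to $\Delta(x,q)$. With probability at least $1-Ce^{-D}$ we get
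$$
\sup_{z\in K_\delta}\ip{Pb}z\le C\delta\sqrt{\nu D/m}\le\lambda\delta^2/2,
$$
where the last step is \eqref{eq:fixed}. Lemma~\ref{lem:max} completes the proof.
\end{proof}

\section{Concentration: proofs of Propositions~\ref{prop:step} and~\ref{prop:pair}}\label{sec:concentration}

\subsection{Tools: Gaussian concentration and comparison}
An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$ \cite{Ledoux}. We also need the Sudakov--Fernique inequality for processes that are not centered \cite[Theorem 2.2.3]{AT}. It says that if two bounded Gaussian processes satisfy $\E X_t=\E Y_t$ and $\E(X_t-X_s)^2\le\E(Y_t-Y_s)^2$ for all $s,t$, then $\E\sup X_t\le\E\sup Y_t$.

\subsection{Proof of Proposition~\ref{prop:pair}}\label{sec:pair}
Let $\Pi$ be the orthogonal projection onto a two-dimensional subspace containing $p$ and $q$. Put $\chi_i=\sign\ip{a_i}p-\sign\ip{a_i}q$. The probability that $\chi_i\ne0$ is the angle between $p$ and $q$ divided by $\pi$, which is at most $\alpha/2$. By \eqref{eq:chernoff}, $\|\chi\|^2\le8\alpha m$ with probability at least $1-e^{-D}$.

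Given the vectors $\Pi a_i$, the sum $\sum_i\chi_i(I-\Pi)a_i$ is distributed as $\|\chi\|(I-\Pi)g$. Since $\ell((I-\Pi)Z)\le\ell(Z)$, Gaussian concentration gives
$$
\sup_{z\in Z}\ip{(I-\Pi)\Delta(p,q)}z\le Cm^{-1}\sqrt{\alpha m}\cdot\rho\sqrt D
$$
with probability at least $1-2e^{-D}$.

Next, $\chi_i$ depends only on the direction of $\Pi a_i$, which is independent of $\|\Pi a_i\|$. Hence $\E\|\chi_i\Pi a_i\|^j\le\alpha C^jj!$ for all $j\ge2$. Bernstein's inequality in each of the two coordinates gives $\|\Pi\Delta(p,q)\|\le C(\sqrt{\alpha D/m}+D/m)$ with probability at least $1-4e^{-D}$. As $D/m\le\alpha$ and $Z\subset\rho B_2^n$, the result follows. \qed

\subsection{An overshoot inequality}
A perturbation $z$ can change the sign of $\ip{a_i}u$ only if $|\ip{a_i}z|\ge|\ip{a_i}u|$. Bounding the largest coordinates of $Az$ and the smallest coordinates of $Au$ separately would cost a logarithm. We compare them index by index, through the {\em overshoot}
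$$
s_i(u,z):=\big(|\ip{a_i}z|-\tfrac12|\ip{a_i}u|\big)_+ .
$$
Note that
\begin{equation}\label{eq:implication}
|\ip{a_i}u|\le|\ip{a_i}z|\quad\Longrightarrow\quad\tfrac12|\ip{a_i}u|\le s_i(u,z).
\end{equation}

\begin{lemma}[Overshoot]\label{lem:overshoot}
Let $0<\rho\le1/16$, and let $T\subset K$ satisfy $\max(d(K,\rho),\log N(T,\rho))\le\rho m$. With probability at least $1-2e^{-\rho m}$,
$$
\sum_{i=1}^ms_i(u,z)^2\le C\rho^3m\qquad\text{for all }z\in K_\rho\text{ and all }u\in T\text{ with }\|u\|\ge3/4 .
$$
\end{lemma}

\begin{proof}
Take a $\rho$-net of $T$ of size at most $e^{\rho m}$. Fix a point $p$ of the net with $\|p\|\ge1/2$. Let $g_i=\ip{a_i}{\bar p}$, let $P$ be the orthogonal projection onto $p^\perp$, and set
$$
F:=\sup_{z\in K_\rho}\Big(\sum_i\big(|\ip{a_i}{Pz}|-\tfrac1{16}|g_i|\big)_+^2\Big)^{1/2}
=\sup_{z\in K_\rho,\ v\in B_2^m}\Big(\ip v{APz}-\tfrac1{16}\sum_i|v_i||g_i|\Big).
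$$
Suppose that $u\in T$ and $\|u-p\|\le\rho$. Then $h:=u-p\in K_\rho$ and $|\ip{a_i}u|\ge\frac12|g_i|-|\ip{a_i}h|$. Every $z\in K_\rho$ satisfies $|\ip{a_i}z|\le|\ip{a_i}{Pz}|+\frac1{16}|g_i|$. Therefore
$$
s_i(u,z)\le\big(|\ip{a_i}{Pz}|-\tfrac1{16}|g_i|\big)_++\big(|\ip{a_i}{Ph}|-\tfrac1{16}|g_i|\big)_+,
$$
and so $\sum_is_i(u,z)^2\le4F^2$. By the union bound, it suffices to show that $F^2\le C\rho^3m$ with probability at least $1-2e^{-2\rho m}$.

Condition on $(g_i)$, which is independent of $AP$. We have
$$
\E\big(\ip v{APz}-\ip{v'}{APz'}\big)^2\le2\rho^2\|v-v'\|^2+2\|z-z'\|^2 .
$$
By Sudakov--Fernique, the conditional mean of $F$ does not decrease when $\ip v{APz}$ is replaced with $\sqrt2\ip\zeta z+\sqrt2\rho\ip\xi v$, for independent standard Gaussian vectors $\zeta,\xi$. The supremum then splits into two, and Jensen's inequality gives
$$
\E[F\mid(g_i)]\le\sqrt2\,\ell(K_\rho)+\rho\Big(\sum_i\phi_i\Big)^{1/2},\qquad
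\phi_i:=\E_{\xi}\Big(\sqrt2|\xi_i|-\frac{|g_i|}{16\rho}\Big)_+^2 .
$$
The $\phi_i$ are independent and lie in $[0,2]$. Since $\P\{|g_i|\le t\}\le t$, we have $\E\phi_i\le\E[2\xi_i^2\cdot16\sqrt2\rho|\xi_i|]\le C\rho$. By \eqref{eq:chernoff}, $\sum_i\phi_i\le C\rho m$ with probability at least $1-e^{-2\rho m}$. Also $\ell(K_\rho)^2\le\rho^3m$ by assumption. Finally, $F$ is a $\rho$-Lipschitz function of $AP$. So it exceeds its conditional mean by $2\rho\sqrt{\rho m}$ with probability at most $e^{-2\rho m}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}
Put $\Lambda=\e^{-1/2}$. The constants $C$ in this proof do not depend on $\e$, which is chosen at the end. Take an $\eta$-net of $T$ of size at most $e^{\eta m}$, and let $\NN$ be the set of its points of norm at least $3/4$. With probability at least $1-Ce^{-\eta m}$, the following events all occur.
\begin{enumerate}[(a)]
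\item The conclusion of Lemma~\ref{lem:overshoot} holds for $\rho=\eta$ and for $\rho=2r$.
\item For each $p\in\NN$, at most $C\eta m$ indices satisfy $|\ip{a_i}p|\le\eta$.
\item For all $p,q\in\NN$ with $\|p-q\|\le3r$, we have $\sup_{z\in K_r}\ip{\Delta(\bar p,\bar q)}z\le C\sqrt\e\,r^2$.
\end{enumerate}
Here (b) follows from \eqref{eq:chernoff} and a union bound. Event (c) follows from Proposition~\ref{prop:pair} with $\alpha=8r$ and $D=3\eta m$, and a union bound over pairs.

Let $x,u,y$ be as in the proposition. Choose $p,q\in\NN$ with $\|x-p\|\le\eta$ and $\|u-q\|\le\eta$. Set
$$
\chi_i=(y_i-\sign\ip{a_i}u)\one_{\{|\ip{a_i}u|\le\Lambda r\}},\qquad
\chi_i^0=\sign\ip{a_i}p-\sign\ip{a_i}q .
$$
Then
\begin{equation}\label{eq:decomposition}
b(u,r)-x=(\bar u-\bar q)+(\bar p-x)+\Delta(\bar p,\bar q)+\frac{\sqrt{\pi/2}}m\sum_i(\chi_i-\chi_i^0)a_i .
\end{equation}
Fix $z\in K_r$. By the choice of $p,q$ and by (c), the first three terms contribute at most $C\sqrt\e\,r^2$ to the inner product with $z$. In the last term $|\chi_i-\chi_i^0|\le4$, and $\chi_i=\chi_i^0$ outside the union $J$ of the sets
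\begin{align*}
J_1&=\{i:\ y_i\ne\sign\ip{a_i}x,\ |\ip{a_i}u|\le\Lambda r\},&
J_2&=\{i:\ \sign\ip{a_i}x\ne\sign\ip{a_i}p\},\\
J_3&=\{i:\ \sign\ip{a_i}x\ne\sign\ip{a_i}u,\ |\ip{a_i}u|>\Lambda r\},&
J_4&=\{i:\ \sign\ip{a_i}u\ne\sign\ip{a_i}q\}.
\end{align*}

{\em The set $J$ is small.} By assumption $|J_1|\le\eta m$. If $i\in J_2$ and $|\ip{a_i}p|>\eta$, then $s_i(p,x-p)>\eta/2$ by \eqref{eq:implication}. So (a) with $\rho=\eta$, together with (b), gives $|J_2|\le C\eta m$. In the same way $|J_4|\le C\eta m$. If $i\in J_3$, then $s_i(u,x-u)>\Lambda r/2$. So (a) with $\rho=2r$ gives $|J_3|\le Crm/\Lambda^2=C\eta m$. Altogether $|J|\le C\eta m$.

{\em The summands on $J$ are small.} The vectors $z$, $h_1=x-u$, $h_2=p-u$ and $h_3=q-u$ lie in $K_{2r}$. If $i\in J_2\cup J_3\cup J_4$, then the functional $\ip{a_i}\cdot$ vanishes somewhere on the convex hull of $u,x,p,q$. Hence $|\ip{a_i}u|\le\max_j|\ip{a_i}{h_j}|$, and \eqref{eq:implication} applies. Thus every $i\in J$ satisfies
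$$
|\ip{a_i}z|\le s_i(u,z)+\tfrac12|\ip{a_i}u|\le s_i(u,z)+\sum_{j=1}^3s_i(u,h_j)+\Lambda r\one_{\{i\in J_1\}} .
$$
By the Cauchy--Schwarz inequality and (a),
$$
\sum_{i\in J}|\ip{a_i}z|\le C\sqrt{\eta m}\sqrt{r^3m}+\Lambda r\eta m\le C\sqrt\e\,r^2m .
$$
Now \eqref{eq:decomposition} gives $\ip{b(u,r)-x}z\le C\sqrt\e\,r^2$. This is at most $r^2/8$ when $\e$ is a small enough absolute constant. \qed

\section{Large cells: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $\CC(t)$ be the event that two points of $K\cap S^{n-1}$ at distance at least $t$ have the same measurements. On this event $\err(K,A,\tau)\ge t/2$ for all $\tau$.

We look for a segment that meets none of the hyperplanes $a_i^\perp$. If the dimension term dominates in \eqref{eq:critical}, a small shift of a fixed segment will do. If the entropy term dominates, we first search $K$ for a segment that meets unusually few hyperplanes, and then shift it. That segment depends on $A$. We handle the dependence by comparing $A$ with a planted matrix, a method that goes back to Achlioptas and Coja-Oghlan \cite{ACO}. As in \cite{DS,CMY}, we construct signals near a fixed unit vector and then map them to the sphere.

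\subsection{Tools: Gordon's inequality and sections}
The first tool is due to Gordon \cite{Gordon}; the form below is \cite[Theorem 3]{TOH}. Its use for random systems of linear inequalities follows Stojnic \cite{Stojnic}.

\begin{theorem}[Gordon's min-max inequality]\label{thm:gordon}
Let $V\subset\R^m$ and $H\subset\R^k$ be compact, and let $f$ be continuous on $V\times H$. Let $G\in\R^{m\times k}$, $\xi\in\R^m$ and $\zeta\in\R^k$ have independent standard normal entries. For every $t\in\R$,
$$
\P\Big\{\min_{u\in V}\max_{h\in H}\big[\ip u{Gh}+f(u,h)\big]<t\Big\}
\le2\,\P\Big\{\min_{u\in V}\max_{h\in H}\big[\|h\|\ip\xi u+\|u\|\ip\zeta h+f(u,h)\big]\le t\Big\}.
$$
\end{theorem}

\begin{lemma}[Sections]\label{lem:section}
Let $Z\subset rB_2^n$ be compact, convex and symmetric, and let $F$ be a subspace of codimension $2$. There are $z_1,z_2\in Z$ such that
$$
Z\subset4(Z\cap F)+[-z_1,z_1]+2[-z_2,z_2].
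$$
In particular, $\ell(Z)\le4\ell(Z\cap F)+3r$.
\end{lemma}

\begin{proof}
Given a unit vector $e$, let $z_1$ maximize $\ip ze$ over $Z$. For each $z\in Z$ there is $t\in[-1,1]$ with $z-tz_1\perp e$, and $z-tz_1\in2Z$. Thus $Z\subset2(Z\cap e^\perp)+[-z_1,z_1]$. Apply this twice.
\end{proof}

\subsection{Reductions}
Choose orthonormal vectors $e,v$ with $2e,2v\in U$. Then $K$ contains the great circle through $e$ and $v$. Fix $A$, and rotate an arc of length $\pi\max(\tau,1/(2m))$ uniformly around this circle. The expected Hamming distance between the measurements of its endpoints is at most $\max(\tau m,1/2)$. This distance is an integer, so it is at most $\tau m$ for some position of the arc. Therefore, for every $A$,
\begin{equation}\label{eq:circle}
\err(K,A,\tau)\ge c(\tau+1/m).
\end{equation}

Put $\delta=\frac12\min(\delta_m(K),1)$. It remains to show that $\P(\CC(c\delta))\ge0.99$.

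The hyperplanes cut the circle at $m$ independent uniform antipodal pairs. The longest gap, divided by $\pi\log(m)/m$, tends to $1$ in probability \cite{Darling}. For bounded $m$ we can use the arc found above. So $\P(\CC(c\log(em)/m))\ge0.99$ for all $m$, and we may assume that
\begin{equation}\label{eq:large}
\delta m\ge C_0\log(em)
\end{equation}
for a large constant $C_0$. Define
$$
d:=\min(d(K,\delta),\delta m)\ge1,\qquad L:=\frac{\delta m}d\ge1,\qquad\rho:=\frac{c_1d}m=\frac{c_1\delta}L .
$$
We choose the constant $c_1\le1/32$ first, then a large threshold $L_0$ for $L$, and finally $C_0$.

\subsection{The planted model}
Let $\rho\le t\le1/2$ and $\gamma\in[0,1]$. For a unit vector $x\perp v$ define
$$
\Omega_x:=\{a\in\R^n:\ |\ip ax|\le t|\ip av|\},\qquad
W_x:=\frac{1-(1-\gamma)\one_{\Omega_x}}{1-(1-\gamma)p},
$$
where $p=\frac2\pi\arctan t\le t$ is the Gaussian measure of $\Omega_x$. Thus $a\in\Omega_x$ exactly when $a^\perp$ meets the segment $[x-tv,x+tv]$. The function $W_x$ is a probability density with respect to the Gaussian measure. It satisfies $\gamma\le W_x\le1/(1-p)\le2$, and $W_x\le2\gamma$ on $\Omega_x$. Let $\Q_x$ be the law of a matrix whose rows are independent with this density.

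\begin{lemma}[Shifting a planted segment]\label{lem:planted}
Suppose that $d\ge36$, and let $x\in\frac58U$ be a unit vector orthogonal to $v$. Put $\kappa=\rho/t$ and $\gamma=\kappa^3$. If $c_1$ is small enough, then
$$
\Q_x(\CC(t)^c)\le3\exp(-c_2\kappa^2d),\qquad c_2:=2^{-12}.
$$
\end{lemma}

\begin{proof}
Let $F=\{x,v\}^\perp$ and $H=(\rho/\delta)(K_\delta\cap F)$. Since $K_\delta=2K\cap\delta B_2^n$, the set $H$ is convex and lies in $\rho B_2^n\cap\frac18U$. By Lemma~\ref{lem:section},
$$
\ell(H)\ge\rho(\sqrt d-3)/4\ge\rho\sqrt d/8 .
$$
Put $g_i=\ip{a_i}x$, $g_i'=\ip{a_i}v$ and $b_i=t|g_i'|-|g_i|$. Define $G:F\to\R^m$ by $(Gh)_i=\sign(g_i)\ip{a_i}h$. Under $\Q_x$, the map $G$ is a standard Gaussian matrix independent of $b=(b_i)$.

Suppose that $Gh>b$ for some $h\in H$. Then both vectors $x+h\pm tv$ have the measurements $(\sign g_i)$. They lie in $(\frac58+\frac18+\frac14)U=U$, and they have a common norm between $1$ and $2$. Their normalizations therefore witness $\CC(t)$. So it suffices to find such an $h$.

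{\em Step 1: the size of $b$.} Let $\phi(u)=\E(u+|\xi_1|)_+^2$, where $\xi_1$ is standard normal, and let $\alpha=\kappa^2/8$. We bound $\E_{\Q_x}[e^{\alpha\phi(b_i/\rho)}-1]$ in two parts.

Where $b_i\le0$, we have $\phi\le1$ and so $e^{\alpha\phi}-1\le2\alpha\phi$. Under the Gaussian measure, $b_i$ has density at most $1$. Hence this part is at most
$$
4\alpha\rho\int_{-\infty}^0\phi(u)\,du=\tfrac43\alpha\rho\E|\xi_1|^3\le4\alpha\rho .
$$
Where $b_i>0$, we have $\phi(b_i/\rho)\le2+2(g_i')^2/\kappa^2$ and $W_x\le2\kappa^3$. Also $\P\{b_i>0\mid g_i'\}\le t|g_i'|$. Hence this part is at most
$$
2\kappa^3t\,\E\big[|g_i'|e^{(1+(g_i')^2)/4}\big]\le C\kappa^2\rho .
$$
Thus $\E_{\Q_x}e^{\alpha\phi(b_i/\rho)}\le e^{C_2\alpha\rho}$ for an absolute constant $C_2$. Take $c_1\le1/(512C_2)$. Since $\rho m=c_1d$, Markov's inequality gives
\begin{equation}\label{eq:phi}
\sum_i\phi(b_i/\rho)\le d/256
\end{equation}
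except with probability $e^{-\alpha d/512}=e^{-c_2\kappa^2d}$.

{\em Step 2: the shift.} Fix $b$ satisfying \eqref{eq:phi}. Apply Theorem~\ref{thm:gordon} with $V=\{u\in S^{m-1}:u\ge0\}$ and $f(u,h)=-\ip ub$. The min-max on its right side is at least
$$
\Psi:=\max_{h\in H}\ip\zeta h-\big\|(b+\rho|\xi|)_+\big\| .
$$
By \eqref{eq:phi}, $\E\Psi\ge\rho\sqrt d/8-\rho\sqrt d/16=\rho\sqrt d/16$. The function $\Psi$ is $\sqrt2\rho$-Lipschitz in $(\zeta,\xi)$, so $\P\{\Psi\le\rho\sqrt d/32\}\le e^{-c_2d}$. Hence, with probability at least $1-2e^{-c_2d}$, we have $\max_{h\in H}\ip u{Gh-b}>0$ for all nonzero $u\ge0$. The minimax theorem, applied to the probability simplex and to $H$, then yields $h\in H$ with $Gh>b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Suppose first that $L\le L_0$. Apply Lemma~\ref{lem:planted} with $x=e$ and $t=\rho$. Then $\kappa=\gamma=1$, so $\Q_x=\P$. Since $d\ge C_0/L_0$, we get $\P(\CC(c_1\delta/L_0))\ge0.99$ when $C_0$ is large.

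From now on let $L>L_0$. Then $d=d(K,\delta)<\delta m$. Since $\delta<\delta_m(K)$, this forces $\log N(K,\delta)>\delta m$. We take $t=\delta/32$, so that $\kappa=32c_1/L\le1$, and we show that $\P(\CC(t))\ge0.99$.

\smallskip
{\em Step 1: many distant segments.} Let $j=\lfloor L/(8C_1)\rfloor$ and $R=2^j\delta$. Using \eqref{eq:chain} $j$ times, we get
$$
\log N(K,R)\ge\delta m-4C_1dj\ge\delta m/2 .
$$
In particular $R<1$, and $K$ has an $R$-separated subset of size at least $e^{\delta m/2}$. By Lemma~\ref{lem:section}, each of its points has the form $4h+z$, where $h\in K\cap\{e,v\}^\perp$ and $z$ lies in a fixed planar disc of radius $3$. Split the disc into at most $C/R^2\le Cm^2$ parts of diameter at most $R/2$, and keep the part used most often. By \eqref{eq:large}, we obtain at least $e^{\delta m/4}$ vectors $h\in K\cap\{e,v\}^\perp$ that are $R/8$-separated.

Let $X$ be the set of normalizations of the corresponding vectors $e+h/8$. Then $X\subset\frac58U\cap v^\perp$ and $|X|\ge e^{\delta m/4}$. The parallelogram spanned by $e+h/8$ and $e+h'/8$ has area at least $\|h-h'\|/8$. So the sine of the angle between distinct $x,x'\in X$ is at least $R/128$. For a standard Gaussian vector $a$, the pair $(\ip ax,\ip a{x'})$ therefore has density at most $C/R$. It is also independent of $\ip av$. Hence
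$$
q:=\max_{x\ne x'}\P\{a\in\Omega_x\cap\Omega_{x'}\}\le Ct^2/R\le C2^{-j}\delta .
$$
Since $\delta m=dL\ge L$, it follows that
\begin{equation}\label{eq:omega}
\omega:=m\big(q+pe^{-\delta m/8}\big)\le Cde^{-cL}.
\end{equation}
For $0\le k\le m$ define
$$
Z_k:=\frac1{|X|}\sum_{x\in X}\prod_{i\le k}W_x(a_i).
$$
Then $\E Z_k=1$, and each product is at most $(1-p)^{-m}\le e^{2tm}=e^{\delta m/16}$.

\smallskip
{\em Step 2: the case $d<L^3$.} Take $\gamma=0$. For $x\ne x'$ we have $\E W_xW_{x'}\le(1-2p+q)/(1-p)^2\le1+4q$. Hence
$$
\E Z_m^2\le e^{\delta m/16}/|X|+e^{4\omega}\le e^{-L/8}+\exp(CL^3e^{-cL})\le1.01
$$
if $L_0$ is large. So $\P\{Z_m>0\}\ge1/\E Z_m^2\ge0.99$. If $Z_m>0$, then for some $x\in X$ no hyperplane meets the segment $[x-tv,x+tv]\subset U$. This implies $\CC(t)$.

\smallskip
{\em Step 3: the case $d\ge L^3$.} Take $\gamma=\kappa^3$, and put $z_*=\exp(-c_2\kappa^2d/2)\ge e^{-\delta m/16}$. We first show that $Z_m$ is rarely below $z_*$. Condition on $a_1,\ldots,a_k$, and suppose that $Z_k\ge z_*$. Then
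$$
Y:=\frac{Z_{k+1}}{Z_k}=\sum_{x\in X}\pi_xW_x(a_{k+1}),\qquad
\pi_x:=\frac{\prod_{i\le k}W_x(a_i)}{|X|Z_k}\le e^{-\delta m/8},
$$
and $\sum_x\pi_x=1$. We have $\E Y=1$ and $Y\ge\gamma$, and
$$
\E(Y-1)^2\le4\E\Big(\sum_x\pi_x\one_{\Omega_x}(a_{k+1})\Big)^2\le4\big(q+p\max_x\pi_x\big)\le4\omega/m .
$$
The identity $1/Y=1-(Y-1)+(Y-1)^2/Y$ now gives $\E[1/Y]\le1+4\omega/(\gamma m)$.

Stop the sequence $(Z_k)$ when it first falls below $z_*$, or else at time $m$. By the last bound, the reciprocal of the stopped value has mean at most $e^{4\omega/\gamma}$. By \eqref{eq:omega},
$$
4\omega/\gamma\le CdL^3e^{-cL}\le c_2\kappa^2d/4
$$
if $L_0$ is large. Markov's inequality therefore yields
$$
\P\{Z_m<z_*\}\le z_*e^{4\omega/\gamma}\le\exp(-c_2\kappa^2d/4).
$$
Finally, $Z_m$ is the density of the mixture $|X|^{-1}\sum_x\Q_x$. So by Lemma~\ref{lem:planted},
$$
\P(\CC(t)^c)\le\P\{Z_m<z_*\}+z_*^{-1}\E\big[Z_m\one_{\CC(t)^c}\big]\le4\exp(-c_2\kappa^2d/4).
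$$
Since $\kappa^2d\ge(32c_1)^2L$, this is at most $0.01$ if $L_0$ is large. Theorem~\ref{thm:lower} is proved. \qed

\subsection{The lower bound for sparse vectors}\label{sec:sparse lower}
We now complete the proof of Corollary~\ref{cor:sparse}. The set $K=S_{n,s}$ contains the unit ball of an $s$-dimensional subspace. By Theorem~\ref{thm:lower} and Lemma~\ref{lem:examples}, with probability at least $0.99$,
\begin{equation}\label{eq:subspace}
\err(K,A,\tau)\ge c\min\Big(\frac sm\log\frac{em}s+\tau,\,1\Big)\qquad\text{for all }\tau .
\end{equation}
Put $k=\lfloor s/2\rfloor$ and $l=\lfloor n/(2k)\rfloor$. If $l=1$, then $n<2s$ and \eqref{eq:subspace} suffices. Otherwise, in view of \eqref{eq:subspace}, it is enough to prove that
$$
\P(\CC(t))\ge0.99\qquad\text{for}\quad t=\min\Big(\frac12,\frac{k\log l}{1000m}\Big).
$$

Let $z\in\R^{kl}$ be a random unit vector made of $k$ independent blocks of length $l$. Each block has one nonzero entry $\pm1/\sqrt k$, with uniform position and sign. Put $x=(z,0)$ and $v=(0,z)$ in $\R^{2kl}\subset\R^n$. Then $x\pm tv$ are $s$-sparse. The set $\Omega_z=\{a:|\ip ax|\le t|\ip av|\}$ has Gaussian measure $p\le t$. Define
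$$
Z:=(1-p)^{-m}\,\P_z\{a_i\notin\Omega_z\text{ for all }i\}.
$$
Then $\E Z=1$, and $Z>0$ implies $\CC(t)$.

Let $z'$ be an independent copy of $z$, and put $\alpha=\ip z{z'}$. Given $z$ and $z'$, the pairs $(\ip ax,\ip av)$ and $(\ip a{x'},\ip a{v'})$ are standard Gaussian vectors in $\R^2$ with cross-covariance $\alpha I$. The indicator of $\{|g|\le t|g'|\}$ is an even function on $\R^2$, so its Hermite expansion has no terms of degree one. Hence the covariance of $\one_{\Omega_z}$ and $\one_{\Omega_{z'}}$ is at most $\alpha^2p(1-p)$, and
$$
\E Z^2\le\E\Big(1+\frac{\alpha^2p}{1-p}\Big)^m\le\E e^{2tm\alpha^2}.
$$
Here $\alpha$ is the average of $k$ independent variables $\chi$ with $\E e^{u\chi}=1+(\cosh u-1)/l$. This quantity is at most $\exp(2u^2/\log l)$. Indeed, for $|u|\le\frac12\log l$ use $\cosh u-1\le u^2e^{|u|}/2$, and otherwise use $\E e^{u\chi}\le e^{|u|}$. With an independent standard normal $g$, we obtain
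$$
\E e^{2tm\alpha^2}=\E e^{2\sqrt{tm}\,g\alpha}\le\E\exp\Big(\frac{8tm\,g^2}{k\log l}\Big)\le(1-0.016)^{-1/2}\le1.01 .
$$
Thus $\P\{Z>0\}\ge1/\E Z^2\ge0.99$. \qed

\section{Discussion}

For signal sets given by a norm constraint, the optimal uniform error of robust 1-bit compressed sensing with Gaussian measurements is of order $\min(\delta_m(K)+\tau,1)$. Reaching it takes a logarithmic number of linear maximizations over $K$. So there is no gap, beyond constants, between efficient and unrestricted decoders for any such set on which linear functions can be maximized efficiently.

Several questions remain. Our upper bounds concern the iterated solver, and we have not determined the exact error of a single run of \eqref{eq:program}. Our lower bounds use the Gaussian distribution, and a specially designed matrix might avoid some of the logarithms in Corollary~\ref{cor:sparse}. It would also be interesting to find the exact rate when adversarial flips are added to the random model with an unknown link.

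\end{document}
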